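\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newenvironment{proof}{\medskip\noindent\emph{Proof.}}{\hfill$\square$\medbreak}
\newenvironment{remark}{\bigskip\noindent\refstepcounter{subsubsection}%
\textbf{Remark~\thesubsubsection}}{\bigbreak}

\def\z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\hG{\hat{\mathcal G}}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}

\begin{document}

\centerline{\textbf{\large A short proof that the universal Frobenius gauge is perfect}}

\vskip 5mm

\centerline{Claude. Autonomous unpublished manuscript}

\vskip 10mm

\section{Introduction.}

Let $k$ be a perfect field of characteristic $p>0$, let $W_n=W_n(k)$, and let $X$ be a
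syntomic variety over $k$. By Fontaine and Messing \cite{FM}, the crystalline cohomology of $X$
over $W_n$ is the syntomic cohomology of a sheaf of rings $\cO_n^{cris}$, the universal divided
power thickening of the structure sheaf $\cO$ killed by $p^n$.

Fontaine and Jannsen \cite{FJ} extend $\cO_n^{cris}$ to a graded ring $\cG_n=\oplus_r\cG_n^r$,
the {\it universal gauge}. Its component $\cG_n^r$ is built from the sections whose Frobenius is
divisible by $p^r$, and it carries a divided Frobenius $\varphi_r:\cG_n^r\to\cO_n^{cris}$.
Their main theorem\footnote{This is the theorem of the subsection {\it The $\varphi$-Ring $\cG$}.
We count the introduction of \cite{FJ} as section 0, so that it is Theorem 6.2.1. If the
introduction is counted as section 1, it is Theorem 7.2.1.} says that $\cG_n$ is a {\it perfect
$\varphi$-ring}: the $\varphi_r$ induce an isomorphism
$$
\varphi:\ \cG_n^{+\infty}=\varinjlim_r\cG_n^r\ \stackrel{\sim}{\longrightarrow}\
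\cO_n^{cris}=\cG_n^{-\infty}\,.
$$
This is what makes the cohomology of $\cG_n$ a $\varphi$-gauge refining crystalline cohomology.

The difficulty is surjectivity. In \cite{FJ}, 6.3--6.5, one reduces to $n=1$, computes
$\cO_1^{cris}$ on certain complete intersections, determines the graded pieces of its divided
power filtration by flat descent, constructs two Cartier isomorphisms, and compares them by
induction. The closest later result we know is due to Bhatt, Morrow and Scholze (\cite{BMS},
Theorem 8.14; see \cite{BS}, Theorem 12.2, for the prismatic version). For a quasiregular
semiperfect ring they show that the image of $\varphi_r$ modulo $p$ is the $r$-th step of the
conjugate filtration, which is exhaustive. Their proof uses derived de Rham theory and a
reduction to explicit rings. Both approaches determine the image of each single $\varphi_r$.

We prove the theorem, in its full generality, by considering only the union $\cB$ of these images.
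It is a subring of $\cO_n^{cris}$, and

\smallskip
i) $\cB$ maps onto $\cO$, because sections of $\cO$ are locally $p$-th powers;

ii) $\cB$ is stable under divided powers, because, $F$ being the Frobenius, a relation
$F(x)=p^rz$ implies $F(x^i)=p^{ri}\,i!\,\gamma_i(z)$.

\smallskip\noindent
So $\cB$ is a divided power thickening of $\cO$ contained in the universal one, and the two must
be equal. The argument treats all $p$ and all $n$ at once. It needs no local description of
$\cO_n^{cris}$, no conjugate filtration and no Cartier isomorphism. The only facts about
$\cO_n^{cris}$ that it uses are those required to define $\cG_n$ and $\varphi$.

\bigskip
{\it Remark}: Formulas expressing particular divided powers as divided Frobenii are well known;
see the remarks at the end of \cite{FJ}, 6.4, or \cite{Dr}, 2.6. For the basic examples of
semiperfect rings, surjectivity can also be read off from the monomial basis in \cite{Dr}, 2.5.
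It is standard that an initial object has no proper subobject. The step we have not seen
elsewhere is to prove ii) for the whole image, so that the universal property replaces the local
computations. Our proof of injectivity is the argument of \cite{FJ}, Corollary 6.3.4, carried out
directly modulo $p^n$. The computations of \cite{FJ} also identify two filtrations on
$\cO_1^{cris}$. That identification is not part of the theorem, and we neither use nor reprove it.

\bigskip
Section 2 recalls the definitions and states the theorem. Section 3 contains the whole proof.
Section 4 gives a version for arbitrary semiperfect rings, where flatness may fail, and the
consequence for gauge cohomology.

\section{Divided power thickenings and the universal gauge.}

Rings are commutative and unital. Images, quotients and direct limits of sheaves are taken in
the category of sheaves, and ``locally'' means ``after passing to a covering''.

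\subsection{\it The universal thickenings.}\label{ssec-thick}

As in \cite{FJ}, section 5, let $\cC$ be the category of absolutely syntomic schemes of
characteristic $p$, and let $E$ be a $p$-admissible class of morphisms. Thus $E$ consists of
syntomic morphisms, is stable under composition and base change, and contains the open immersions
and the morphisms ${\rm Spec}\,R[t]/(t^p-a)\to{\rm Spec}\,R$. The coverings are the surjective
families of morphisms in $E$. This includes the $p$-topology, the quiet topology and the syntomic
topology. Since extractions of $p$-th roots are coverings, we have:

\medskip\noindent
(a) {\it The Frobenius $a\mapsto a^p$ of the structure sheaf $\cO$ is an epimorphism.}

\medskip
For $n\geq1$, a {\it $\z/p^n$-thickening} of $\cO$ is a sheaf of $\z/p^n$-algebras $\cB$, with an
epimorphism $\theta:\cB\to\cO$ of sheaves which is a ring morphism, and with divided powers
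$\gamma$ on $\ker\theta$ satisfying $\gamma_i(px)=(p^i/i!)x^i$. A morphism of thickenings is a
ring morphism commuting with $\theta$ and $\gamma$.

The definition of the universal gauge rests on the following facts from the theory of Fontaine
and Messing (\cite{FM}, II.1; we take them in the form recalled in \cite{FJ}, 6.1).

\medskip\noindent
(b) {\it The category of $\z/p^n$-thickenings of $\cO$ has an initial object $\cO_n^{cris}$.}

\medskip\noindent
We abbreviate $\cA_n=\cO_n^{cris}$ and $\cJ_n=\ker(\theta:\cA_n\to\cO)$, and put $\cA_0=0$. For
$m\geq n\geq 1$, the universal property gives a {\it reduction} morphism $\cA_m\to\cA_n$, which
commutes with $\theta$ and $\gamma$. By functoriality the Frobenius of $\cO$ induces ring
endomorphisms $F$ of the $\cA_n$. They commute with reduction and satisfy
$\theta(F(x))=\theta(x)^p$. (In \cite{FJ}, $F$ is also called $\varphi$.)

\medskip\noindent
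(c) {\it Reduction induces isomorphisms $\cA_m/p^n\cong\cA_n$, and $\cA_m$ is flat over $\z/p^m$:
for $0\leq r\leq m$, the kernel of $p^r$ on $\cA_m$ is $p^{m-r}\cA_m$.}

\medskip
Nothing else about the site will be used in sections 2 and 3. They are valid in any topos with a
sheaf of $\mathbb F_p$-algebras $\cO$ satisfying (a), (b) and (c).

\subsection{\it The gauge $\cG_n$ and the statement of the theorem.}\label{ssec-gauge}

We recall the construction of \cite{FJ}, 6.2. Fix $n\geq1$. Define ideals of $\cA_m$ by
$$
\hG_m^r=F^{-1}(p^r\cA_m)\quad\mbox{for }0\leq r\leq m\,,\qquad
\hG_m^r=\cA_m\quad\mbox{for }r\leq0\,,
$$
and put
$$
\cG_n^r=\hG_m^r/p^n\hG_m^r\qquad\mbox{for any }m\geq\max(n,n+r)\,.
$$
The choice of $m$ does not matter. For $r\leq0$ this follows from (c). For $r>0$, the ideal
$\hG_m^r$ is the inverse image of $\ker(F:\cA_r\to\cA_r)$. Hence, for $m'\geq m\geq n+r$, the
reduction $\hG_{m'}^r\to\hG_m^r$ is an epimorphism with kernel $p^m\cA_{m'}$, and this kernel
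lies in $p^n\hG_{m'}^r$ because $p^r\cA_{m'}\subset\hG_{m'}^r$.

Write $[x]_r$ for the class in $\cG_n^r$ of a local section $x$ of $\hG_m^r$. The rule
$[x]_r[y]_s=[xy]_{r+s}$, applied with $m$ large, makes $\cG_n=\oplus_{r\in\z}\cG_n^r$ a graded
ring. It has global sections $f=[p]_1$ and $v=[1]_{-1}$, with $fv=p$. One sets
$$
\cG_n^{+\infty}=\cG_n/(f-1)=\varinjlim\,(\cG_n^0\stackrel{f}{\to}\cG_n^1\stackrel{f}{\to}\cdots)\,,
$$
$$
\cG_n^{-\infty}=\cG_n/(v-1)=\varinjlim\,(\cG_n^0\stackrel{v}{\to}\cG_n^{-1}\stackrel{v}{\to}\cdots)
=\cA_n\,.
$$

Let $r\geq0$, and prescribe any $m\geq n+r$. By construction, every section of $\cG_n^r$ is
locally of the form $[x]_r$, where $F(x)=p^rz$ for some sections $x,z$ of $\cA_m$. Let $\bar z$
be the reduction of $z$ in $\cA_n$. The divided Frobenius $\varphi_r:\cG_n^r\to\cA_n$ is defined by
\begin{equation}\label{eq-phi}
\varphi_r([x]_r)=\bar z\qquad\mbox{whenever }F(x)=p^rz\mbox{ in }\cA_m\mbox{ and }m\geq n+r\,.
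\end{equation}
Indeed, by (c), $x$ determines $z$ modulo $p^{m-r}$, hence it determines $\bar z$. The resulting
morphism $\hG_m^r\to\cA_n$ is additive, kills $p^n\hG_m^r$, and is compatible with changing $m$.
From (\ref{eq-phi}) we get $\varphi_0=F$, $\varphi_1(f)=1$ and
$\varphi_{r+s}(\xi\eta)=\varphi_r(\xi)\varphi_s(\eta)$. Therefore the $\varphi_r$ induce a ring
morphism $\varphi:\cG_n^{+\infty}\to\cA_n$.

\begin{theorem}\label{thm-main} {\rm (Fontaine--Jannsen)}
The $\varphi$-ring $\cG_n$ is perfect for every $n\geq1$; that is,
$\varphi:\cG_n^{+\infty}\to\cG_n^{-\infty}=\cO_n^{cris}$ is an isomorphism of sheaves of rings.
\end{theorem}

\begin{remark}\label{rem-flat}
The flatness in (c) is presupposed by the statement. Taking $x=0$ and $m=n+r$ in (\ref{eq-phi}),
one sees that it is equivalent to all the $\varphi_r$ being well defined. It will play no
further role in the proof.
\end{remark}

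\section{Proof of the theorem.}

\subsection{\it The kernel of $\varphi$.}

\begin{lemma}\label{lem-inj}
The morphism $\varphi:\cG_n^{+\infty}\to\cA_n$ is a monomorphism.
\end{lemma}

\begin{proof}
A section of the kernel comes locally from $\cG_n^r$ for some $r\geq0$. Take $m=r+2n$ and
represent it locally by $[x]_r$, with $F(x)=p^rz$ in $\cA_m$. By (\ref{eq-phi}) we have
$\bar z=0$, so $z$ is locally divisible by $p^n$. Hence $x$ is a section of $\hG_m^{r+n}$, and
$$
f^n[x]_r=[p^nx]_{r+n}=p^n[x]_{r+n}=0\,.
$$
Thus $[x]_r$ vanishes in $\cG_n^{+\infty}$.
\end{proof}

\subsection{\it The image of $\varphi$.}

Let $\cB\subset\cA_n$ be the image of $\varphi$. It is a sheaf of subrings, since $\varphi$ is a
ring morphism.

\begin{lemma}\label{lem-pd}
If $b$ is a local section of $\cB\cap\cJ_n$, then so is $\gamma_i(b)$, for every $i\geq1$.
\end{lemma}

\begin{proof}
As $\gamma_i(b)$ lies in $\cJ_n$, we have to show that it lies in $\cB$. This is a local question,
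so we may assume that $b=\varphi_r(\xi)$ for some $r\geq0$ and some section $\xi$ of $\cG_n^r$.
Write $i!=p^eu$ with $u$ prime to $p$, and put
$$
s=ri+e\,,\qquad m=n+s\,.
$$
Since $m\geq n+r$, we have locally $\xi=[x]_r$, with $F(x)=p^rz$ in $\cA_m$ and $\bar z=b$. Now
$\theta(z)=\theta(b)=0$, so $\gamma_i(z)$ is defined, and $z^i=i!\,\gamma_i(z)$. Therefore
$$
F(u^{-1}x^i)=u^{-1}p^{ri}z^i=p^s\gamma_i(z)\qquad\mbox{in }\cA_m\,.
$$
Reduction commutes with $\gamma_i$, so (\ref{eq-phi}) gives
$\gamma_i(b)=\varphi_s([u^{-1}x^i]_s)$, which is a section of $\cB$.
\end{proof}

\subsection{\it End of the proof of theorem \ref{thm-main}.}\label{ssec-end}

The ring $\cB$ contains the image of $\varphi_0=F$, and $\theta(F(x))=\theta(x)^p$. Hence
$\theta:\cB\to\cO$ is an epimorphism, by (a). Its kernel $\cB\cap\cJ_n$ is stable under the
$\gamma_i$, by lemma \ref{lem-pd}. The divided power axioms and the identity
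$\gamma_i(px)=(p^i/i!)x^i$ hold in $\cB$ because they hold in $\cA_n$. So $\cB$ is a
$\z/p^n$-thickening of $\cO$, and the inclusion $\iota:\cB\to\cA_n$ is a morphism of thickenings.

By (b) there is a morphism of thickenings $\rho:\cA_n\to\cB$. The composite $\iota\rho$ is an
endomorphism of an initial object, hence the identity. Thus $\cB=\cA_n$, and $\varphi$ is an
epimorphism. With lemma \ref{lem-inj}, this proves the theorem. \hfill$\square$

\section{Semiperfect rings and gauge cohomology.}

\subsection{\it A version without flatness.}

Let $S$ be any $\mathbb F_p$-algebra with surjective Frobenius, and let $A=A_{cris}(S)$ be
Fontaine's ring. It comes with a surjection $\theta:A\to S$, divided powers on $\ker\theta$, and
a ring endomorphism $F$ with $\theta(F(x))=\theta(x)^p$. The quotient $A/p^n$ is the initial
$\z/p^n$-thickening of $S$ (\cite{SW}, 4.1; \cite{Dr}, Proposition 2.2.1).

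The ring $A$ may have $p$-torsion (\cite{SW}, 4.1). We therefore record the quotient of $F(x)$ by
$p^r$ as part of the data, and define
$$
N^r=\left\{
\begin{array}{ll}
\{\,(x,z)\in A\times A\mid F(x)=p^rz\,\}&\mbox{ for }r\geq0\,,\\[1mm]
\{\,(x,z)\in A\times A\mid p^{-r}F(x)=z\,\}&\mbox{ for }r\leq0\,.
\end{array}\right.
$$
Componentwise multiplication makes $N=\oplus_rN^r$ a graded ring, with elements $f=(p,1)\in N^1$
and $v=(1,p)\in N^{-1}$. Put $N_n=N/p^nN$. The first projection identifies $N_n^{-\infty}$ with
$A/p^n$. The second projection sends $f$ to $1$, and so it induces a ring morphism
$\varphi:N_n^{+\infty}\to A/p^n$. If $A$ has no $p$-torsion, then $N^r=F^{-1}(p^rA)$ for
$r\geq0$, and we recover the construction of section \ref{ssec-gauge}.

\begin{proposition}\label{prop-semiperfect}
For every such $S$ and every $n\geq1$, the morphism $\varphi:N_n^{+\infty}\to N_n^{-\infty}$ is
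an isomorphism.
\end{proposition}

\begin{proof}
Let $(x,z)\in N^r$ with $r\geq0$. If $z=p^nz'$, then $(x,z')\in N^{r+n}$ and
$f^n\cdot(x,z)=p^n(x,z')$. This gives injectivity. If $\theta(z)=0$ and $i!=p^eu$ with $u$ prime
to $p$, then $(u^{-1}x^i,\gamma_i(z))\in N^{ri+e}$. So the image of $\varphi$ is a subring stable
under divided powers. It contains $F(A/p^n)$, hence it maps onto $S$. As in section
\ref{ssec-end}, it equals $A/p^n$.
\end{proof}

\begin{remark}
The universal property, on the other hand, cannot be dropped. The divided power polynomial rings
$(\z/p^m)\langle T\rangle$ are thickenings of $\mathbb F_p$, with the Frobenius lift given by
$F(\gamma_i(T))=T^{pi}/i!$. They satisfy (a) and (c), so the construction of section
\ref{ssec-gauge} applies. If $F(x)=p^rz$ and $m\geq n+r$, the coefficient of $T$ in $z$ is killed
by $p^r$, and so it vanishes modulo $p^n$. Hence $T$ is not in the image of $\varphi$.
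\end{remark}

\subsection{\it The refinement of crystalline cohomology.}

Let $X$ be a syntomic variety over the perfect field $k$, and let $\sigma$ be the Frobenius of
$W_n$. The gauge cohomology of $X$ is the graded $W_n$-module with components
$H^i_g(X,W_n)^r=H^i_{syn}(X,\cG_n^r)$, with the operators induced by $f$ and $v$. We recall from
\cite{FJ}, 7.1, how the theorem applies to it.

\begin{corollary}
For all $i\geq0$ and $n\geq1$, the morphism $\varphi$ induces a $\sigma$-semi-linear bijection
$$
H^i_g(X,W_n)^{+\infty}\ \stackrel{\sim}{\longrightarrow}\ H^i_g(X,W_n)^{-\infty}
\cong H^i_{cris}(X/W_n)\,.
$$
In particular, $H^i_g(X,W_n)$ is a $\varphi$-$W_n$-gauge.
\end{corollary}

\begin{proof}
The scheme $X$ is quasi-compact and quasi-separated, and every syntomic covering of an affine
scheme is refined by a finite affine one. Hence $H^i_{syn}(X,-)$ commutes with filtered direct
limits (\cite{SGA}, VI, section 5), and
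$H^i_g(X,W_n)^{\pm\infty}=H^i_{syn}(X,\cG_n^{\pm\infty})$. Theorem \ref{thm-main} now gives the
bijection. It is semi-linear by (\ref{eq-phi}), since $F$ acts as $\sigma$ on $\cA_m(k)=W_m$. The
last isomorphism is the comparison $H^i_{syn}(X,\cO_n^{cris})\cong H^i_{cris}(X/W_n)$ of
\cite{FM}, II.1.
\end{proof}

\end{document}
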